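\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of a stronger lower bound for $X$-codes of constant weight three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
$X$-codes compress the test responses of a circuit when some of the expected bits are unknown. Kong, Wang and Ge proved that, for every fixed $d$ and all large $m$, there is an $(m,n,d,2)$ $X$-code of constant weight $3$ with $n\geq c\,m^{9/7}$, where $c>0$ is absolute. We give a short, self-contained proof with no case analysis, and it yields $n\geq m^{3/2}$. The key observation is that it suffices to forbid sums of at most $d+2$ codewords that have weight at most two. By a theorem of Naor and Verstra\"ete, no exponent larger than $3/2$ works for all $d$. We also shorten the verification of the explicit constructions of Kong, Wang and Ge for $d=3$ and $d=7$.
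\end{abstract}

\section{Introduction}

A digital circuit is tested by comparing its responses with those predicted by a simulation. The responses are long, so they are compressed before the comparison. The simulation may also leave some bits undetermined, and these unknown values, called $X$s, can hide errors after compression. The $X$-compact technique \cite{MK2004} deals with this by using a binary linear map whose columns form an \emph{$X$-code} \cite{LM2003}. An $(m,n,d,x)$ $X$-code compresses $n$ bits to $m$ bits and detects up to $d$ errors in the presence of up to $x$ unknown values.

The weight of a codeword is the fan-out of an input of the compactor, so small weights are preferred. For $x=2$, the smallest useful weight is $3$ \cite{FC2010}. Write $M_w(m,d,x)$ for the largest size of an $(m,n,d,x)$ $X$-code whose codewords all have weight $w$. Fujiwara and Colbourn \cite{FC2010} showed that $M_3(m,1,2)=\Theta(m^2)$. For $d\geq4$, Tsunoda and Fujiwara showed that $M_3(m,d,2)$ is $o(m^2)$ \cite{TF2018} and $\Omega(m^{6/5})$ \cite{TF2019}. The best lower bound for general $d$ that we know of is the following theorem of Kong, Wang and Ge \cite[Theorem III.11]{KWG}: there is an absolute constant $c>0$ such that
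\begin{equation}\label{old}
M_3(m,d,2)\geq c\,m^{9/7}
\end{equation}
for every fixed $d$ and all sufficiently large $m$. It is stated there for $d\geq8$, which implies the other cases.

The proof of (\ref{old}) in \cite{KWG} has three stages. A case analysis of paths and of configurations with up to seven edges shows that hypergraphs of girth five give $X$-codes with $d=7$. A second sparsity condition handles sums of eight or more codewords. Random deletion then enforces both conditions.

In this paper we use one condition for sums of every length. The results are as follows.
\begin{itemize}
\item For every fixed $d$ and all sufficiently large $m$,
\[
M_3(m,d,2)\geq m^{3/2}.
\]
This implies (\ref{old}). The proof consists of a one-paragraph lemma and one expectation, and quotes no other result.
\item A different sampling probability gives the exponent $\frac32+\frac1{4\lfloor d/2\rfloor+2}$. By \cite{NV2008}, the exponent cannot exceed $\frac32+O(\frac1d)$.
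\item Explicit codes with the parameters obtained in \cite{KWG} for $d=3,7$ can be verified by counting neighbours in a single auxiliary graph.
\end{itemize}

The deletion argument is standard. It goes back to Brown, Erd\H{o}s and S\'os \cite{BES1973} for sparse hypergraphs and was applied to $X$-codes in \cite{FC2010,TF2019,KWG}. Our count parallels the probabilistic bound of Lefmann, Pudl\'ak and Savick\'y \cite{LPS1997} for sparse parity-check matrices, where only sums of weight zero are forbidden. What we add is the reduction in Lemma \ref{reduction}. Its proof uses the step familiar from bit-flipping decoding \cite{SS1996}: add a column whenever doing so lowers the weight of the sum.

Section II gives the definitions. Section III-A contains the whole proof of the main bound, Section III-B examines its exponent, and Section III-C treats the explicit constructions. Section IV closes with some remarks.

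\section{Preliminaries}

\subsection{Notation}

\begin{itemize}
\item We write $[m]=\{1,\ldots,m\}$ and identify a vector in $\mathbb{F}_2^m$ with its support. A vector of weight $3$ is thus a \emph{triple} of points of $[m]$.
\item For a family $S$ of sets, $\bigoplus S$ is the set of points lying in an odd number of members of $S$. It corresponds to the sum of the vectors over $\mathbb{F}_2$.
\item Asymptotic notation refers to $m\to\infty$ with $d$ and $w$ fixed. A subscript $d$ stresses that the implied constant depends on $d$.
\end{itemize}

\subsection{$X$-codes as set systems}

We need only the case $x=2$.

\begin{definition}\cite{FC2010}\label{def}
A family $\mathcal{X}$ of $n$ subsets of $[m]$ is an \emph{$(m,n,d,2)$ $X$-code} if there are no distinct $A,B\in\mathcal{X}$ and $S\subseteq\mathcal{X}\setminus\{A,B\}$ with $1\leq|S|\leq d$ such that
\begin{equation}\label{violation}
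\bigoplus S\subseteq A\cup B.
\end{equation}
It has \emph{constant weight $w$} if all its members have size $w$.
\end{definition}

\section{Bounds and constructions for $x=2$}

\subsection{A lower bound for weight $3$ and arbitrary $d$}

\begin{theorem}\label{main}
For every positive integer $d$ and all sufficiently large $m$, there is an $(m,n,d,2)$ $X$-code of constant weight $3$ with $n\geq m^{3/2}$.
\end{theorem}

Call a nonempty family $T$ of triples \emph{light} if $|\bigoplus T|\leq2$. The proof rests on the following lemma.

\begin{lemma}\label{reduction}
A family of $n$ triples of $[m]$ with no light subfamily of size at most $d+2$ is an $(m,n,d,2)$ $X$-code.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{reduction}]
Suppose that $S,A,B$ are as in Definition \ref{def} and satisfy (\ref{violation}). Among the four families $T$ with $S\subseteq T\subseteq S\cup\{A,B\}$, choose one for which $U=\bigoplus T$ has the fewest points. By (\ref{violation}), $U\subseteq A\cup B$. Adding $A$ to $T$, or removing it if it is already there, changes $|U|$ by $3-2|U\cap A|$. Minimality therefore gives $|U\cap A|\leq1$, and likewise $|U\cap B|\leq1$. So $|U|\leq2$, and $T$ is a light subfamily of size at most $d+2$, a contradiction.
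\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a light family of $s$ triples covers $v$ points. All but at most two of these points are covered at least twice, so $3s\geq2v-2$. Hence the family lies inside a set of $v_s=\lfloor3s/2\rfloor+1$ points. The number of light families of size $s$ on $[m]$ is therefore at most $C_sm^{v_s}$, where $C_s=\binom{v_s}{3}^s$.

Select each triple of $[m]$ independently with probability $p=12m^{-3/2}$. Let $N$ be the number of selected triples, and let $L$ be the number of light families of at most $d+2$ selected triples. Then $\mathbb{E}[N]=p\binom m3=(2-o(1))m^{3/2}$, whereas
\begin{equation}\label{count}
\mathbb{E}[L]\leq\sum_{s=1}^{d+2}C_sm^{v_s}p^s\leq m\sum_{s=1}^{d+2}12^sC_s=O_d(m).
\end{equation}
For large $m$, some outcome thus has $N-L\geq m^{3/2}$. Delete one triple from each of its $L$ light families. At least $m^{3/2}$ triples remain, and by Lemma \ref{reduction} they form the required code.
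\end{proof}

\begin{remark}
To rule out (\ref{violation}) for large $|S|$, the proof in \cite{KWG} counts the families $S$, and the proof in \cite{TF2019} counts the families $S\cup\{A,B\}$. Either family can have a sum of weight six, so both counts allow about $3s/2+3$ points on $s$ triples. Choosing the best of the four families lowers this to $3s/2+1$. This is why small values of $s$ need no separate treatment.
\end{remark}

\subsection{The exponent as a function of $d$}

The estimate (\ref{count}) leaves room for a larger value of $p$.

\begin{theorem}\label{refined}
Let $d$ be a positive integer and $\delta=1/(4\lfloor d/2\rfloor+2)$. Then $M_3(m,d,2)=\Omega_d(m^{3/2+\delta})$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{refined}]
Put $e=2\lfloor d/2\rfloor+2$, so that $d+2\leq e+1$ and $1+e\delta=\frac32+\delta$. Repeat the preceding proof with $p=c\,m^{\delta-3/2}$, where $0<c<1$. In the sum $\sum_sC_sm^{v_s}p^s$, the exponent of $m$ is $1+s\delta$ for even $s\leq e$, and $\frac12+s\delta$ for odd $s\leq e+1$. Since $\delta\leq\frac12$, both are at most $1+e\delta$. Also $C_1=0$. With $K_d=\sum_{s=2}^{d+2}C_s$, we obtain
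\[
\mathbb{E}[N-L]\geq\left(\frac c6-K_dc^2-o(1)\right)m^{3/2+\delta}.
\]
Take $c=1/(12K_d)$ and delete triples as before.
\end{proof}

\begin{remark}\label{upper}
Naor and Verstra\"ete \cite{NV2008} proved the following, with an absolute constant $K$ and for every sufficiently large fixed $d$. If a binary matrix has $m$ rows, its columns have weight at most $3$, and every $d$ columns are linearly independent, then it has $O_d(m^{3/2+K/d})$ columns.

In an $(m,n,d,2)$ $X$-code with $n\geq d+2$, every $d$ codewords are independent, because $\bigoplus S=\emptyset$ would give (\ref{violation}) for any two codewords outside $S$. Hence $M_3(m,d,2)=O_d(m^{3/2+K/d})$. So $3/2$ is the largest exponent for which Theorem \ref{main} holds for every $d$.
\end{remark}

\subsection{Explicit constructions with $d=3$ and $d=7$}

This subsection is independent of the previous two. A hypergraph is \emph{linear} if any two hyperedges share at most one point. A $w$-uniform hypergraph is \emph{$w$-partite} if its points split into $w$ parts, each meeting every hyperedge once. An \emph{$l$-cycle}, for $l\geq2$, consists of distinct hyperedges $E_i$ and distinct points $u_i\in E_i\cap E_{i+1}$, indexed by $i\in\mathbb{Z}_l$. The \emph{girth} is the least length of a cycle, so girth at least $3$ means linear.

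Part (ii) below is \cite[Proposition III.8]{KWG}, and the other parts replace the case analyses in \cite[Theorems III.4 and III.6]{KWG}. For (i) and (ii) we use the classical neighbour count behind the Moore bound.

\begin{proposition}\label{girth}
Let $w\geq3$, and let $\mathcal{H}$ be a linear $w$-uniform hypergraph with $m$ points and $n$ hyperedges. Its hyperedges form an $(m,n,d,2)$ $X$-code in each of the following cases:
\begin{itemize}
\item[(i)] $\mathcal{H}$ has girth at least $4$, and $d=2w-3$;
\item[(ii)] $\mathcal{H}$ has girth at least $5$, and $d=7$;
\item[(iii)] $\mathcal{H}$ is $w$-partite, $w\geq4$, and $d=3$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{girth}]
Suppose that $S,A,B$ are as in Definition \ref{def} and satisfy (\ref{violation}). Define a graph $G$ on $S\cup\{A,B\}$ as follows. For each point $u$, pair up the members of $S$ containing $u$, and join each pair by an edge labelled $u$. If one member is left over, then $u\in A\cup B$. Join that member to one of $A,B$ containing $u$, again with label $u$.

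By linearity, $G$ is simple. Every member of $S$ has degree $w$, and the edges with a given label form a matching. On a cycle of length $3$ or $4$ in $G$, the labels are distinct. Indeed, consecutive labels differ, and if opposite edges of a $4$-cycle had the same label, the ends of a third edge would share two points. Such a cycle therefore gives a cycle of the same length in $\mathcal{H}$.

(i) Since $w\geq3$, some two members of $S$ are adjacent. As $G$ has no triangle, their neighbourhoods are disjoint. Hence $|S|+2\geq2w$, contrary to $|S|\leq2w-3$.

(ii) Call a vertex of $G$ \emph{deficient} if its degree is at most $2$. Only $A$ and $B$ can be deficient. If a member of $S$ has no deficient neighbour, then at least $1+3+3\cdot2=10$ vertices lie within distance two of it, contrary to $|S|\leq7$. So every member of $S$ has a deficient neighbour. The count in (i) gives $|S|\geq4$, while at most four edges meet deficient vertices. Hence $|S|=4$, both $A$ and $B$ are deficient, and each member of $S$ is adjacent to exactly one of them. Then $G[S]$ has four vertices and minimum degree at least $2$. It contains a cycle of length at most $4$, a contradiction.

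(iii) We have $w\leq|S|+1\leq4$. So $w=4$, $|S|=3$, and all six edges between $S$ and $\{A,B\}$ are present. Fix one of the four parts. Each of the three members of $S$ meets exactly one edge with a label in that part, so an odd number of these edges end in $\{A,B\}$. Each of $A,B$ meets at most one of them, so this number is $1$. Summing over the parts gives four edges between $S$ and $\{A,B\}$, a contradiction.
\end{proof}

We apply this to three known hypergraphs. In the first two, $E(y,a)=\{(i,y+ia):0\leq i<w\}$, and we call $a$ the slope.

\begin{itemize}
\item Construction I: Let $w\geq4$, and let $\mathbb{F}_q$ have characteristic greater than $w$. The sets $E(y,a)$ with $y,a\in\mathbb{F}_q$ form a linear $w$-partite hypergraph. By (iii), they form a $(wq,q^2,3,2)$ $X$-code of weight $w$, matching \cite[Theorem III.4]{KWG}.

\item Construction II: Let $w\geq3$ and $t=\lfloor m/w^2\rfloor$. Behrend's construction \cite{B1946}, as extended in \cite{EFR1986}, gives $D\subseteq[t]$ with $|D|=t^{1-o(1)}$ and the following property: for positive integers $\lambda,\mu$ with $\lambda+\mu<w$, the equation $\lambda a+\mu b=(\lambda+\mu)c$ has only constant solutions in $D$. Following \cite{EFR1986}, take the linear hypergraph of all $E(y,a)$ with $y\in[t]$ and $a\in D$. It has at most $w^2t\leq m$ points. The three points of a $3$-cycle would lie in parts $i<j<k$, and its slopes would satisfy $(j-i)a+(k-j)b=(k-i)c$. Then $a=b=c$, which is impossible because distinct hyperedges of equal slope are disjoint. By (i), we get an $(m,m^{2-o(1)},3,2)$ $X$-code of weight $w$, matching \cite[Theorem III.6]{KWG}.

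\item Construction III: For every odd prime power $q$, Lazebnik and Verstra\"ete \cite{LV2003} give a $3$-uniform hypergraph of girth at least $5$ with $q(q-1)$ points and $\binom q3$ hyperedges. By (ii), it is a $(q(q-1),\binom q3,7,2)$ $X$-code, as in \cite[Theorem III.9]{KWG}.
\end{itemize}

\section{Concluding Remarks and Further Research}

Forbidding light families gives a short proof of (\ref{old}) and raises its exponent to the best value that holds for all $d$. Table \ref{table} compares the bounds.

\begin{table}[h]
\caption{Bounds on $M_3(m,d,2)$}\label{table}
\centering
\begin{tabular}{cccc}
\toprule
 & Lower bound in \cite{KWG} & Lower bound here & Upper bound\\
\midrule
$d=7$ & $\Omega(m^{3/2})$ (explicit) & $\Omega(m^{11/7})$ & $o(m^2)$ \cite{TF2018}\\
$d=8$ & $\Omega(m^{9/7})$ & $\Omega(m^{14/9})$ & $o(m^2)$ \cite{TF2018}\\
large $d$ & $\Omega(m^{9/7})$ & $\Omega_d(m^{3/2+1/(4\lfloor d/2\rfloor+2)})$ & $O_d(m^{3/2+K/d})$ (Remark \ref{upper})\\
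\bottomrule
\end{tabular}
\end{table}

We have not given a new proof of the separate results of \cite{KWG} on even-free triple packings. Their bound $\Omega(m^{9/5}(\log m)^{1/5})$ for $6$-even-free packings is superseded by recent work of Kong, Shangguan and Wang \cite{KSW2026}, who construct linear triple systems with $m^{2-o(1)}$ triples, no $3$-cycle and no $3\times3$ grid. To see that these systems are $6$-even-free, suppose that $\bigoplus S=\emptyset$ with $1\leq|S|\leq6$. The pairing in Proposition \ref{girth} gives a triangle-free cubic graph on $S$, which must be $K_{3,3}$. Any two of its edges lie on a $4$-cycle, so its nine labels are distinct and $S$ is a grid, a contradiction.

Two questions remain. One is to determine the exponent of $M_3(m,d,2)$ for a given large $d$. The other is to find an algebraic construction that attains the bound of Theorem \ref{main} for every $d$.

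\end{document}
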